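\documentclass[aps,prx,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Why a noncontextual account of interference must be a toy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catani, Leifer, Schmid and Spekkens have shown that a classical ``toy field theory'' reproduces the basic phenomenology of interference. Replying to Hance and Hossenfelder, they showed that it continues to do so when a path is blocked or a mirror is removed. We determine how far any noncontextual account can be extended. Take any finite-dimensional quantum system with any set of unitary devices and any set of ideal yes/no detectors, each with its $\pi$ phase shift. We prove that the resulting theory is noncontextual if and only if, on every irreducible subspace, its observables are Pauli operators that admit no Mermin-type parity argument. The stabilizer structure is derived rather than assumed, and every theory that passes the test has a model of the toy-theory type. We then list all noncontextual single-photon interferometers on any number of modes, give each a local field model that covers blocks and missing mirrors, and identify those that are also transformation noncontextual.
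\end{abstract}

\maketitle

\section{On where the goal posts stand}

Hance and Hossenfelder~\cite{HH} objected that the toy field theory of Ref.~\cite{CLSS} fails, or becomes nonlocal, as soon as one blocks an arm of the Mach--Zehnder interferometer or takes out a mirror. The Reply~\cite{Reply} answers in two ways. It explains that the theory handles both modifications locally. It also insists that anyone who proposes a further experiment as the truly nonclassical one owes us a no-go theorem. Such an exchange could be repeated for each new optical element, so it is better to ask the general question:
\begin{quote}
For which collections of devices and detectors does the set of {\em all} experiments that can be assembled from them admit a classical explanation?
\end{quote}
Following Refs.~\cite{CLSS,Aspects}, we take this to mean a generalized-noncontextual ontological model~\cite{Spekkens2005}.

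Examples are known on both sides. The functional form of the wave-particle duality relation is contextual~\cite{Aspects}, as are certain other two-path statistics~\cite{Wagner}. Hance, Krnic and Larsson~\cite{HKL} give a Kochen--Specker-noncontextual model of the unbalanced bomb tester, and show that a particular three-path interferometer has none. Hossain~\cite{Hossain} obtains transformation contextuality from the random blocking of paths. Locality by itself is no obstacle for a single particle, as Blasiak has shown~\cite{Blasiak}.

The classification results closest to ours are of two kinds. Wallman and Bartlett~\cite{WB} classified the noncontextual sets of bases of {\em one qubit} that have a nontrivial symmetry, and found some necessary conditions in higher dimensions. Other works treat systems of any size but {\em begin} with the stabilizer formalism, asking which of its fragments are noncontextual or agree with Spekkens' toy theory~\cite{Spekkens2007,Raussendorf,CataniBrowne,KirbyLove,SchmidDu,Abramsky}. This leaves room for the thought that the toy field theory reflects a limited imagination, and that a quite different noncontextual model might explain much more.

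For the kind of apparatus at issue in the Reply, we show that there is no such model. Theorem~\ref{thm:main} is a necessary and sufficient condition, valid in every finite dimension and for detectors of every rank. Its main new content is that noncontextuality {\em forces} the Pauli commutation relations. Theorems~\ref{thm:optics} and~\ref{thm:transf} turn it into explicit lists for interferometry.

\section{Kits and classicality}

The traditional discussion of interference lets one place two things in an arm: a nondestructive detector, or a $\pi$ phase shifter. We keep this feature and let everything else be arbitrary.

A {\em kit} on a Hilbert space of dimension $d<\infty$ is a set of unitaries, called {\em devices}, and a set of projectors, called {\em detectors}. For each detector $P$ one may perform the measurement $\{P,1-P\}$ with the L\"uders update rule, or apply the {\em flip} $1-2P$.\footnote{If the detector works by coherently toggling a probe qubit, the flip is what it does when the probe starts in $(\ket0-\ket1)/\sqrt2$.} Blocking a path is the same measurement, with the run ending at one of the outcomes. Devices can be reversed, and all operations can be composed, randomly or adaptively. States are prepared by applying these operations to the maximally mixed state and conditioning on the outcomes. In an interferometer, this includes sending the photon into a chosen port.

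Let $\cG$ be the group generated by the devices and flips, and let $\cA$ be the set of all $\cG$-conjugates of flips. Each $A\in\cA$ is a Hermitian involution that can be both applied and measured. Write $P_A^{\pm}=(1\pm A)/2$. Moving the unitaries in a circuit past the projectors shows that both the effects and the unnormalized states of the kit are generated by
\begin{equation}
\cE=\{K^\dagger K: K \text{ a product of projectors } P_A^{\pm}\},
\end{equation}
where the empty product is allowed. If $E\in\cE$, then $1-E$ is a sum of elements of $\cE$, namely the other outcome records of the same sequence of measurements.

Let $V$ be the real span of $\cE$, and let $\tau=\mathrm{Tr}/d$. Since states and effects span the same space, two preparations, or two effects, are operationally equivalent exactly when they are the same operator. Preparation and measurement noncontextuality then take their standard linear form~\cite{Spekkens2008,SchmidGPT}. A {\em noncontextual model} is a measurable space $\Lambda$ with linear maps $X\mapsto\mu_X$ and $X\mapsto\xi_X$, from $V$ to signed measures and to bounded measurable functions, such that $\xi_1=1$, $\mu_E\ge0$ and $\xi_E\geq 0$ for $E\in\cE$, and
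\begin{equation}\label{eq:born}
\int\xi_X\,d\mu_Y=\tau(XY).
\end{equation}
We do not assume that the model is deterministic or finite. Nothing is assumed about the representation of transformations until Sec.~\ref{sec:transf}.

One more definition is needed. Restrict all operators to a subspace invariant under $\cA$. A {\em chain} there is a sequence $A_1,\dots,A_m$ in $\cA$ in which each $A_j$ commutes with $A_{j-1}\cdots A_1$. Its {\em product} is $A_m\cdots A_1$. A {\em parity chain} is a chain in which every member of $\cA$ occurs an even number of times and whose product is $-1$. The rows of Mermin's square~\cite{Mermin}, followed by its columns, form an example. The notion is a sequential variant of the determining trees of Ref.~\cite{KirbyLove} and the contextual words of Ref.~\cite{Abramsky}.

\begin{theorem}\label{thm:main}
A kit has a noncontextual model if and only if, on every irreducible subspace for $\cA$,
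\begin{itemize}
\item[(P)] any two members of $\cA$ commute or anticommute, and
\item[(M)] there is no parity chain.
\end{itemize}
In that case all experiments with the kit are reproduced by a noncontextual model with finitely many ontic states. In this model every $A\in\cA$ has a value $\pm1$, and the devices permute the ontic states. A measurement of $A$ reveals its value and, with probability $1/2$, reverses the values of all the observables that anticommute with it in the sector occupied by the system.
\end{theorem}

Sectors, defined in the next section, are invariant subspaces on which the commutation signs are fixed. Hermitian involutions that act irreducibly and obey (P) are, in a suitable basis, signed Pauli strings on some number of qubits. The devices preserve $\cA$, so they act as Clifford maps between irreducible subspaces. A noncontextual kit is therefore a stabilizer theory with superselection rules, and the measurement rule in the theorem is that of the toy theory~\cite{Spekkens2007}.

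\section{On what noncontextuality forces}\label{sec:nec}

The proof passes to subsets and subspaces, so we use the word {\em family} for any set $\cA$ of Hermitian involutions such that $ABA\in\cA$ whenever $A,B\in\cA$. Write $A\circ X=(AX+XA)/2$. We have
\begin{align}
A\circ X&=P_A^+XP_A^+-P_A^-XP_A^-,\\
A\circ(A\circ X)&=P_A^+XP_A^++P_A^-XP_A^-\nonumber\\
&=\tfrac12(X+AXA).
\end{align}
Hence $V$ is the smallest real space that contains $1$ and is closed under all the maps $X\mapsto A\circ X$. It is closed under conjugation by $\cA$, and it contains every product of pairwise commuting members of $\cA$.

A {\em valuation} is a linear map $v:V\to\mathbb R$ with $v(1)=1$ and
\begin{equation}\label{eq:val}
v(AX)=v(A)v(X)
\end{equation}
whenever $A\in\cA$ commutes with $X\in V$. Taking $X=A$ gives $v(A)=\pm1$. Since $A\circ X=A(X+AXA)/2$, an equivalent condition is
\begin{equation}\label{eq:val2}
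v(A\circ X)=\tfrac12v(A)\,[v(X)+v(AXA)]
\end{equation}
for all $X\in V$. If conjugation by a unitary $g$ permutes $\cA$, then $v^g(X):=v(g^\dagger Xg)$ is again a valuation. Call a family {\em admissible} if every nonzero $X\in V$ has $v(X)\ne0$ for some valuation. Subfamilies of an admissible family are admissible.

\begin{lemma}\label{lem:val}
If a kit has a noncontextual model, then $X\mapsto\xi_X(\lambda)$ is a valuation for $\mu_1$-almost every $\lambda$, and $\cA$ is admissible.
\end{lemma}

\begin{proof}
Fix $A$ and write $P^\pm=P_A^\pm$. We begin with the usual argument for outcome determinism~\cite{Spekkens2005}. We have $\mu_1=\mu_{P^+}+\mu_{P^-}$ and $\int\xi_{P^\mp}d\mu_{P^\pm}=0$. So $\xi_{P^+}\xi_{P^-}=0$, and hence $\xi_A=\pm1$, almost everywhere.

Suppose that $\xi_A(\lambda)=s$. For $E\in\cE$, the operator $P^{-s}(1-E)P^{-s}$ is a sum of elements of $\cE$, so
\[
0\le\xi_{P^{-s}EP^{-s}}(\lambda)\le\xi_{P^{-s}}(\lambda)=0 .
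\]
By linearity, $\xi_{P^{-s}XP^{-s}}(\lambda)=0$ for all $X\in V$. If $X$ commutes with $A$, then $X-sAX=2P^{-s}XP^{-s}$, which gives Eq.~\eqref{eq:val}. Equation~\eqref{eq:val2} is continuous in $A$, so it is enough to discard the null sets belonging to a countable dense subset of $\cA$.

If every valuation vanishes on $X$, then $\xi_X=0$ almost everywhere for $\mu_1$. As $0\le\mu_E\le\mu_1$, Eq.~\eqref{eq:born} gives $\tau(XE)=0$ for all $E\in\cE$. Thus $\tau(X^2)=0$ and $X=0$.
\end{proof}

Call an operator {\em central} if it commutes with all of $\cA$.

\begin{lemma}\label{lem:central}
Let $S\in V$ be central. Then $SV\subseteq V$, and $v(SX)=v(S)v(X)$ for every valuation $v$ and every $X\in V$. If $\cA$ is admissible, so is its restriction to any eigenspace of $S$.
\end{lemma}

\begin{proof}
Let $V'$ be the space of $X\in V$ such that $SX\in V$ and $v(SX)=v(S)v(X)$ for all $v$. It contains $1$. Since $v^A(S)=v(S)$, it is closed under conjugation by $A\in\cA$. Since $S(A\circ X)=A\circ(SX)$, Eq.~\eqref{eq:val2} then shows that it is closed under $X\mapsto A\circ X$. So $V'=V$.

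An eigenprojector $F$ of $S$ is a polynomial in $S$, hence a central element of $V$, and $v(F)=v(F)^2$. The space generated by the restricted family is $FV$. Each $v$ with $v(F)=1$ restricts to a valuation on $FV$, and all other valuations vanish on $FV$. This proves the last claim.
\end{proof}

The central elements of $V$ thus form an algebra of commuting Hermitian operators. We call the ranges of its minimal projectors {\em sectors}. By Schur's lemma, each irreducible subspace lies in one sector. Each valuation takes the value $1$ on exactly one sector projector, and we say that it {\em occupies} that sector.

The next proposition is the heart of the argument. In its proof, $[g,h]=g^{-1}h^{-1}gh$, and $\gamma_1(J)=J$, $\gamma_{i+1}(J)=[\gamma_i(J),J]$ is the lower central series. Besides elementary facts about commutators and $p$-groups, we use the Baer--Suzuki theorem~\cite{Gorenstein}: if any two conjugates of an element $x$ of a finite group generate a $p$-group, then $x$ lies in the largest normal $p$-subgroup.

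\begin{proposition}\label{prop:class2}
In an admissible family, $C_{AB}:=(AB)^2$ is central and squares to $1$ for all $A,B\in\cA$.
\end{proposition}

\begin{proof}
{\em Step 1: $(AB)^4=1$.} Put $A_j=(BA)^jA$. Then $A_0=A$, $A_1=B$ and $A_{j+1}=A_jA_{j-1}A_j$, so every $A_j$ is in $\cA$. Also $A_j\circ A_{j+1}=A\circ B$ for all $j$. Given a valuation, let $a_j=v(A_j)=\pm1$ and $c=v(A\circ B)$. Equation~\eqref{eq:val2} gives
\begin{equation}
a_{j+1}+a_{j-1}=2c\,a_j .
\end{equation}
If $c=0$, then $a_{j+1}=-a_{j-1}$ for all $j$. Otherwise $a_{j+1}=a_{j-1}$ for all $j$. Either way $a_4=a_0$, and admissibility gives $A_4=A_0$, as required. It follows that $C_{AB}=C_{BA}=[A,B]$ commutes with $A$ and $B$, and that $ABA=C_{AB}B$.

{\em Step 2: $\cA$ generates a finite 2-group.} If $A\neq B$, then $AB$ has an eigenvalue in $\{-1,\pm i\}$, so $\|A-B\|\ge\sqrt2$. By compactness, $\cA$ is finite. A word with a repeated letter can be shortened by writing $AwA$ as the product of the conjugated letters of $w$. So the group generated by $\cA$ is finite. By Step~1, any two members of $\cA$ generate a group of order dividing $8$, and the Baer--Suzuki theorem applies to each generator.

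{\em Step 3: a minimal counterexample has class three.} Suppose that $[C_{AB},T]\ne1$ for some $A,B,T\in\cA$. Choose the triple so that $J=\langle A,B,T\rangle$ has least order, and replace $\cA$ by the subfamily $\cA\cap J$.

Let $L$ be the normal closure in $J$ of any two of the three generators. It is contained in the subgroup generated by those two and $\gamma_2(J)$. In a finite 2-group, $\gamma_2(J)$ lies in the Frattini subgroup, so it can be omitted from any generating set. If $L=J$, then $J$ would be generated by two members of $\cA$, and Step~1 would give $\gamma_3(J)=1$. So $L$ is proper. It is generated by members of $\cA$, and minimality gives $\gamma_3(L)=1$.

Now take a commutator $[[[g_1,g_2],g_3],g_4]$ with entries in $\{A,B,T\}$. Some two of the three letters account for at least three of the entries. The commutator therefore lies in $\gamma_3(L)$ for one of the three choices of $L$, and is trivial. Hence $\gamma_4(J)=1$. In particular, $\gamma_3(J)$ is central and $\gamma_2(J)$ is abelian.

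{\em Step 4: reduction to two qubits.} Set
\[
\epsilon_T=[C_{AB},T],\quad \epsilon_A=[C_{BT},A],\quad \epsilon_B=[C_{AT},B].
\]
These are central and square to $1$. Their product is $1$ by the Hall--Witt identity.

They also belong to $V$. Indeed, for $g\in J$ the commutator $[B,g]$ is a product of powers of $C_{AB}$ and $C_{BT}$ and a central element. It therefore commutes with $B$, so all conjugates of $B$ commute with one another. Now $C_{BT}$ is a product of two conjugates of $B$, and $\epsilon_T$ is a product of four, so both are in $V$. The same holds with the letters permuted.

By Lemma~\ref{lem:central}, we may restrict to a subspace on which the three $\epsilon$'s are scalars, not all $+1$. After relabelling, $\epsilon_T=\epsilon_B=-1$ and $\epsilon_A=1$. Then $C_{BT}$ is central, and we restrict again to make it a scalar. If it is $-1$, we replace $T$ by $ATA=C_{AT}T$. This operator commutes with $B$, still anticommutes with $C_{AB}$, and gives the same $C_{AT}$. So we may assume that $BT=TB$.

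Put $Z_1=C_{AT}$ and $Z_2=C_{AB}$. Then $B$ anticommutes with $Z_1$, $T$ anticommutes with $Z_2$, and all other pairs among these four operators commute. They are the $\sigma_x$ and $\sigma_z$ operators of two qubits. Moreover, $A$ commutes with $Z_1$ and $Z_2$, and
\begin{equation}
B':=ABA=BZ_2,\qquad T':=ATA=TZ_1 .
\end{equation}
This is also the action of the controlled phase gate $U=(1+Z_1+Z_2-Z_1Z_2)/2$. So $AU$ is a central involution. It lies in $V$, because
\[
2AU=A+TAT+BAB+TBABT .
\]
After a final restriction, $A=sU$ with $s=\pm1$.

{\em Step 5: the contradiction.} The projector $\Pi$ onto $Z_1=Z_2=-1$ is nonzero and equals $(1-sA)/2$. Choose a valuation with $v(\Pi)\ne0$, so that $v(\Pi)=1$ and $v(A)=-s$. The other three joint eigenprojectors of $Z_1$ and $Z_2$ are conjugates of $\Pi$ in $J$. All four therefore have values in $\{0,1\}$, and these sum to $1$. Hence $v(Z_1)=v(Z_2)=-1$.

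Apply Eq.~\eqref{eq:val} to $BB'=Z_2$ and $TT'=Z_1$. It gives $v(B')=-v(B)$ and $v(T')=-v(T)$. The operator
\[
Y=BT+B'T'=BT(1-Z_1Z_2)
\]
thus lies in $V$ and has $v(Y)=2v(B)v(T)\ne0$. But $Y$ is supported where $Z_1Z_2=-1$, and there $A=s$. So $AY=YA=sY$, and Eq.~\eqref{eq:val} gives $v(A)=s$, a contradiction.
\end{proof}

The necessity of (P) and (M) follows. Each $C_{AB}=A\cdot BAB$ is a product of two commuting members of $\cA$. It is therefore a central element of $V$, and equals $\pm1$ on each sector. This is (P). Whether a sequence is a parity chain depends only on these commutation signs, so a parity chain on an irreducible subspace is also one on the sector containing it. By admissibility, some valuation occupies that sector. Repeated use of Eq.~\eqref{eq:val} would then give $-1=\prod_jv(A_j)=1$. This proves (M).

\section{On the toy theories that remain}\label{sec:suff}

We now assume (P) and (M) and build the model. This half of the proof is close to known constructions for Pauli measurements~\cite{Spekkens2007,Raussendorf,Abramsky}. What has to be checked is that the model respects {\em every} operational equivalence among the states and effects of the kit.

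By (P), each $C_{AB}$ is central and squares to $1$. As above, $\cA$ is finite, each $C_{AB}$ is $\pm1$ on each sector, and no sector has a parity chain. Restrict to one sector. If $W$ is the product of a chain, then $A\circ W$ is either $AW$ or $0$, so chain products span $V$.

Call a chain {\em closed} if its product is $\pm1$. We seek signs $a(A)$ such that $\prod_ja(A_j)$ equals the product of the chain, for every closed chain. This is a linear system over $\mathbb F_2$. Concatenating closed chains adds their equations, so an inconsistency would be a parity chain. A solution therefore exists.

Suppose that two chain products $W=A_m\cdots A_1$ and $W'$ have the same commutation sign with every member of $\cA$. Since $A_m$ commutes with $W$, it commutes with $W'$. Further, $A_mW'$ has the same commutation signs as $A_{m-1}\cdots A_1$. Continuing in this way, we find that the chain of $W'$ followed by $A_m,\dots,A_1$ is a chain. Its product $WW'$ is a central element of $V$, hence is $\pm1$. If instead the commutation signs differ for some $A$, then conjugation by $A$ shows that $WW'$ is traceless.

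So the chain products form an orthogonal basis of $V$, up to signs. The closed-chain equations ensure that $v(W)=\prod_ja(A_j)$ is well defined and respects those signs. Its linear extension satisfies Eq.~\eqref{eq:val2} on the basis. Thus every sector is occupied by a valuation. It is occupied by only finitely many, since each is determined by its values on $\cA$.

Return to the full space, and let $\Lambda$ be the set of all valuations. If the sector with projector $F$ is occupied by $r$ valuations, give each the weight $w(v)=\tau(F)/r$. These weights are invariant under $\cG$. Define
\begin{equation}\label{eq:model}
\mu_X(v)=w(v)v(X),\qquad \xi_X(v)=v(X).
\end{equation}
It suffices to check Eq.~\eqref{eq:born} on chain products $W,W'$ supported in one sector. If $W'=\pm W$, both sides are $\pm\tau(F)$. Otherwise some $A$ anticommutes with exactly one of them, the permutation $v\mapsto v^A$ reverses the sign of $v(W)v(W')$, and both sides vanish.

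Finally, Eq.~\eqref{eq:val2} gives
\begin{equation}\label{eq:update}
v(P_A^sXP_A^s)=\delta_{s,v(A)}\,\tfrac12\,[v(X)+v^A(X)].
\end{equation}
By induction, $v(E)\ge0$ for all $E\in\cE$, so Eq.~\eqref{eq:model} is a noncontextual model. Let a device $g$ act by $v\mapsto v^g$, which carries $\mu_E$ to $\mu_{gEg^\dagger}$. Let a measurement of $A$ report $s=v(A)$ and then replace $v$ by $v^A$ with probability $1/2$. By Eq.~\eqref{eq:update}, this carries $\mu_E$ to $\mu_{P_A^sEP_A^s}$. All sequential and adaptive experiments are therefore reproduced. Since $v^A(B)=\pm v(B)$ according to the commutation sign of $A$ and $B$ in the occupied sector, Theorem~\ref{thm:main} is proved.

\section{On blocked paths and missing mirrors}\label{sec:optics}

An {\em interferometric kit} has $n\ge2$ modes and a fixed number of particles. Its devices are passive linear elements, specified by any subset of $U(n)$. Each mode has a detector that asks whether it is occupied.

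Call the devices {\em paired} if the modes can be partitioned into singles and pairs, and the phases of the mode vectors chosen, so that two things hold. Each device maps the span of each part onto the span of a part, and each of the resulting $2\times2$ blocks is a one-qubit Clifford unitary.

\begin{theorem}\label{thm:optics}
For one photon, or for $\nu$ fermions with $1\le\nu\le n-1$, an interferometric kit is noncontextual if and only if its devices are paired. For $\nu\ge2$ photons, it is noncontextual if and only if every device is a permutation of the modes up to phases.\footnote{For one photon or for fermions, the flip is the ordinary $\pi$ phase shifter. For several photons it is a nonlinear sign shift, and the second statement relies on its being available.}
\end{theorem}

\begin{proof}
For one photon or for fermions, call a ray in $\mathbb C^n$ a {\em root} if it is the image of a mode under the group generated by the devices and $\pi$ phase shifters. The members of $\cA$ are the $\nu$th exterior powers of the reflections $r_\alpha=1-2\proj\alpha$ in the roots, with $\nu=1$ for the photon.

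Suppose the kit is noncontextual. If $|\langle\alpha|\beta\rangle|=\cos\theta$, then $r_\alpha r_\beta$ has eigenvalues $e^{\pm2i\theta},1,\dots,1$. As $\nu\le n-1$, its exterior power has the eigenvalue $e^{2i\theta}$. So (P) gives $e^{8i\theta}=1$, that is,
\begin{equation}\label{eq:overlap}
|\langle\alpha|\beta\rangle|^2\in\{0,\tfrac12,1\}.
\end{equation}
Every root is thus a mode or a balanced superposition of two modes. Two such superpositions sharing exactly one mode would have overlap $1/4$. So the distinct two-mode supports are disjoint, and we take them as the pairs.

The parts correspond to the connected components of the nonorthogonality graph of the roots, so the devices permute their spans. In each pair, choose phases so that one root is an eigenvector of $\sigma_x$. By Eq.~\eqref{eq:overlap}, all roots in the pair are then Pauli eigenvectors. Every block sends $\sigma_z$ and $\sigma_x$ to signed Pauli matrices, and so is Clifford.

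Conversely, suppose the devices are paired. Each irreducible subspace has a definite particle number in each part. With these numbers fixed, every singly occupied pair is a qubit, and every member of $\cA$ is, up to sign, the identity or a Pauli matrix on one qubit. This gives (P). Multiplying a Pauli string by a one-qubit Pauli matrix that commutes with it inserts or deletes a factor and produces no sign. This gives (M).

For $\nu\ge2$ photons, let $\alpha$ be a column of a device, and let $Q_\alpha$ project onto the states with no photon in $\alpha$. Suppose that $c=|\langle j|\alpha\rangle|^2$ lies strictly between $0$ and $1$. Put all the photons in the unit vector of $\mathrm{span}\{\ket\alpha,\ket j\}$ orthogonal to $\ket\alpha$. The resulting state is an eigenvector of $Q_\alpha Q_jQ_\alpha$ with eigenvalue $c^\nu$. But $Q_\alpha Q_jQ_\alpha=Q_\alpha(1+A\circ B)/2$ for the corresponding flips, and by (P) its eigenvalues lie in $\{0,\frac12,1\}$. So $c=2^{-1/\nu}>1/2$. This cannot hold for two modes $j$, so $\alpha$ is a mode. Conversely, if all columns are modes, then $\cA$ is commutative and (P) and (M) hold.
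\end{proof}

For a single photon, each of the following therefore makes a kit contextual:
\begin{itemize}
\item one beamsplitter with reflectivity other than $0$, $\frac12$ or $1$;
\item a balanced beamsplitter together with a phase shift, on one of its modes, that is not a multiple of $\pi/2$;
\item two balanced beamsplitters that share exactly one mode.
\end{itemize}
The first two agree with what is known for one qubit~\cite{WB,Aspects}. The third uses only the components of the traditional experiment.

In all the remaining cases, the answer that the Reply gave to Hance and Hossenfelder can be given in full generality.

\begin{proposition}\label{prop:local}
Every noncontextual single-photon kit, with blocks and removed mirrors allowed anywhere, is reproduced by a field model with eight states per mode in which each element reads and alters only the modes on which it acts.
\end{proposition}

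\begin{proof}
As in Ref.~\cite{CLSS}, give mode $j$ an occupation number $N_j\in\{0,1\}$ and a phase $\Phi_j$, but now take $\Phi_j\in\mathbb Z_4$. If the photon is in the pair $(j,k)$, define signs $x,y,z$ by
\begin{equation}\label{eq:field}
z=N_j-N_k,\qquad x+iy=(1+i)\,i^{\Phi_k-\Phi_j}.
\end{equation}
Let $\hat V\supseteq V$ be the space of Hermitian matrices that are block diagonal in the parts. A configuration defines a functional on $\hat V$,
\begin{equation}\label{eq:functional}
v(X)=\tfrac12\mathrm{Tr}\,[X_{(jk)}(1+x\sigma_x+y\sigma_y+z\sigma_z)],
\end{equation}
where $X_{(jk)}$ is the block of the occupied pair. If the photon is in a single $j$, put $v(X)=X_{jj}$. Each $A\in\cA$ acts on a part as $\pm1$ or as a signed Pauli matrix, so these functionals obey Eqs.~\eqref{eq:val} and~\eqref{eq:update} on $\hat V$.

Consider a device or flip $g$ that is the identity outside a set $D$ of modes. If $D$ contains just one mode of a pair, then $g$ multiplies that mode by some $i^m$, and we add $m$ to its phase. The parts inside $D$ are permuted by $g$, and we move their contents accordingly. If one of them is an occupied pair, we also rotate $(x,y,z)$ by its Clifford block, writing the result into the two occupation numbers and the second phase. This rule involves only $D$, and it implements $v\mapsto v^g$.

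A detector on mode $j$ reports $N_j$ and redraws $\Phi_j$ uniformly. If $j$ belongs to the occupied pair, this makes the means of $x$ and $y$ vanish. Otherwise it leaves $v$ unchanged. In both cases the mean of the new functional is $(v+v^A)/2$, where $A$ is the flip on mode $j$. A block or a removed mirror replaces the mode by an empty one, so it redraws $\Phi_j$ and sets $N_j=0$. If this removes the photon, no detector fires again, as in quantum theory. If not, it acts as a silent detector does.

By induction on the length of the experiment, using Eq.~\eqref{eq:update}, a record with effect $E$ has probability $v(E)$. A source puts the photon in mode $j$ with all phases independent and uniform. The mean of $v(E)$ is then $\langle j|E|j\rangle$, the quantum prediction.
\end{proof}

If one forgets the phases of the empty parts and the common phase of the occupied one, this model becomes a direct sum of classical states and copies of the noncontextual eight-state model of Ref.~\cite{WB}.

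\section{On the choice of beamsplitter}\label{sec:transf}

The Leibnizian principle defended in the Reply applies to transformations too. Suppose that each operation $\rho\mapsto K\rho K^\dagger$ of the kit is represented by a substochastic kernel that reproduces its statistics, and that mixtures of operations are represented by mixtures of kernels. The model is {\em transformation noncontextual} if procedures that are the same quantum operation have the same kernel~\cite{Spekkens2005}.

The full one-qubit stabilizer theory is known to fail this test~\cite{Lillystone}, and the equivalence we use below is that of Ref.~\cite{SchmidPTM}. Combined with Theorem~\ref{thm:optics}, it gives a classification for any number of modes. Call a one-qubit Clifford unitary {\em even} or {\em odd} according to how it permutes the three Bloch axes.

\begin{theorem}\label{thm:transf}
A single-photon interferometric kit has a noncontextual model that is also transformation noncontextual if and only if its devices can be paired with all $2\times2$ blocks even.
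\end{theorem}

\begin{proof}
Suppose there is such a model, and take the pairing constructed in the proof of Theorem~\ref{thm:optics}. Let $F$ project onto a pair. The operation $\rho\mapsto F\rho F$ is available, by blocking all the other modes.

Suppose that some element of $\cG$ preserves this pair and is odd on it. The flips supply the Pauli matrices on the pair. Multiplying by one of them, we obtain $R\in\cG$ that acts as a quarter turn, $\sigma_a\mapsto\sigma_b\mapsto-\sigma_a$. One of the axes $a,b$ is $x$ or $z$, so the eigenvectors of both $\sigma_a$ and $\sigma_b$ are roots. The operations $\mathcal T_m(\rho)=R^mF\rho FR^{-m}$ satisfy
\begin{equation}\label{eq:equiv}
\tfrac12(\mathcal T_0+\mathcal T_2)=\tfrac12(\mathcal T_1+\mathcal T_3),
\end{equation}
because both sides dephase the pair about the axis of $R$.

The measure $\mu_F$ is the sum of the measures of the two eigenprojectors of $\sigma_a$, and likewise for $\sigma_b$. Each eigenstate is taken with certainty to its rotated image. So, for $\mu_F$-almost every input $\lambda$, the kernel of $\mathcal T_m$ is a probability measure concentrated on those $\lambda'$ with
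\[
(\xi_{\sigma_a}\xi_{\sigma_b})(\lambda')=(-1)^m(\xi_{\sigma_a}\xi_{\sigma_b})(\lambda)=\pm1 .
\]
The two sides of Eq.~\eqref{eq:equiv} then have different kernels, a contradiction. Hence every element of $\cG$ that preserves a pair is even on it.

In each $\cG$-orbit of pairs, fix a pair $p_0$ and elements $g_p\in\cG$ carrying $p_0$ to $p$, with $g_{p_0}=1$. The matrix $\mathrm{diag}(1,i)$ is odd, so by rephasing one mode of $p$ we can make $g_p$ even on $p_0$. If a device $g$ carries $p$ to $q$, then $g_q^{-1}gg_p$ preserves $p_0$ and is even there. So the block of $g$ is even.

Conversely, even blocks and flips preserve the product $xyz$. Keep the singles and the functionals~\eqref{eq:functional} with $xyz=1$, with weights $1/n$ and $1/(2n)$ respectively, and use the rules of Sec.~\ref{sec:suff}. The functions $1,x,y,z$ are orthonormal on these four points, so Eq.~\eqref{eq:born} holds. The kernel $\Gamma_K$ of any operation satisfies
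\[
\sum_{v'}\Gamma_K(v'|v)\,v'(X)=v(K^\dagger XK),\qquad X\in\hat V .
\]
The retained functionals form a basis of the dual of $\hat V$. So the kernel is a linear function of the quantum operation, as required.
\end{proof}

In the even case, Proposition~\ref{prop:local} works with the binary phases of the original toy field theory. One sets $x=(-1)^{\Phi_k-\Phi_j}$ and $y=xz$ in Eq.~\eqref{eq:field}, and replaces $i^m$ by $(-1)^m$. Forgetting the same phases as before gives the model just constructed.

The beamsplitter of Ref.~\cite{CLSS} is a Hadamard gate, which is odd. The quantum kit that it generates is therefore transformation contextual. This does not contradict Ref.~\cite{CLSS}, whose theory is an alternative to quantum theory with its own operational equivalences. The obstruction is also easy to remove. A Hadamard beamsplitter with a quarter-wave delay built into one input,
\begin{equation}
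\frac1{\sqrt2}\begin{pmatrix}1&-i\\1&i\end{pmatrix},
\end{equation}
permutes the axes cyclically. Together with its inverse, it gives a Mach--Zehnder interferometer with the traditional phenomenology whose whole kit, blocks included, is noncontextual for preparations, measurements and transformations.

\section{On the scope of the result}

The no-go half of Theorem~\ref{thm:main} applies to any quantum subtheory that {\em contains} a kit violating (P) or (M). It is also witnessed by a finite experiment. If some $(AB)^4\ne1$, Step~1 involves only five observables, and otherwise $\cA$ is finite. In both cases Lemma~\ref{lem:val} needs only a finite spanning subset of $\cE$. The noncontextual statistics of a finite scenario with fixed operational equivalences form a polytope~\cite{SchmidAll}, so some noise-robust inequality is violated. We have not determined the best such inequalities.

The theorem concerns everything that can be built from a kit. A single circuit taken from a contextual kit may still have a classical model, so there is no conflict with the treatment of the unbalanced bomb tester in Ref.~\cite{HKL}.

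The assumption that flips are available cannot be dropped. Take the four qubit bases along the diagonals of a cube, with the rotations by $2\pi/3$ about those diagonals as phase shifts. These observables violate (P), yet they have a noncontextual model whose ontic states are the six faces of the cube~\cite{WB}. We leave open the classification for such phase shifts and for detectors with more than two outcomes, as well as the extension of Theorem~\ref{thm:transf} to general kits.

With these qualifications, a newly proposed experiment no longer calls for a new model or a new no-go theorem. One checks (P) and (M) for its kit. If they hold, a toy theory explains everything the kit can do, and if either fails, no noncontextual model does.

\end{document}
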